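# One column at a time: a short proof of the Montanari–Wu theorem for diverging aspect ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Wu compared two problems: estimating the short factor of a noisy low-rank $n\times d$ matrix with $d/n\to\infty$, and estimating the spike of an $n\times n$ Wigner matrix. They proved that the limiting mutual informations agree. They also proved that the minimum mean square errors agree under extra conditions, chiefly $d\ll n^{6/5}$ or $d\gg n^3$. We deduce both results from one elementary estimate and the chain rule for mutual information. The proof also covers the range $n^{6/5}\lesssim d\lesssim n^3$ that they left open, removes their assumption of vanishing third moments, and replaces sub-Gaussianity by finite sixth moments.

## 1. Introduction

### 1.1 The two models

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $C$ for absolute constants. The notation $x=y\pm\eta$ means $|x-y|\le\eta$.

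Let $\Lambda$ be a random $n\times r$ matrix, and put
$$U=\Lambda/\sqrt n,\qquad S=UU^{\mathsf T}.$$
Let $\Theta$ be a $d\times r$ matrix whose rows are i.i.d. copies of a vector $\theta$ with
$$\mathbb E\theta=0,\qquad \mathbb E\theta\theta^{\mathsf T}=q\,\mathrm{Id}_r,\qquad q>0.$$
The *rectangular model* and the *Wigner model* are
$$A=(nd)^{-1/4}\Lambda\Theta^{\mathsf T}+Z,\qquad\qquad Y_t=\sqrt t\,S+W.$$
Here $Z$ has i.i.d. $N(0,1)$ entries, and $W$ is a GOE matrix with variance $1/n$ off the diagonal and $2/n$ on it. The matrices $\Lambda,\Theta,Z,W$ are independent. For any observation $R$, set
$$\operatorname{mmse}(R)=\mathbb E\big\|S-\mathbb E[S\mid R]\big\|^2=\frac1{n^2}\mathbb E\big\|\Lambda\Lambda^{\mathsf T}-\mathbb E[\Lambda\Lambda^{\mathsf T}\mid R]\big\|^2 .$$
Finally, let $\mathcal I_n(t)=\frac1nI(\Lambda;Y_t)$.

### 1.2 Previous results

The Wigner model was solved for general priors by Lelarge and Miolane.

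**Wigner limit** ([LM]; see also [MW, Theorem 4.1]). *Let $r$ be fixed, and let the rows of $\Lambda$ be i.i.d. copies of $\lambda\sim\mu$, with finite fourth moment. For every $t\ge0$,*
$$\mathcal I_n(t)\to\mathcal I(t):=\frac t4\|\mathbb E\lambda\lambda^{\mathsf T}\|^2-\sup_{Q\succeq0}\mathcal F(t,Q),\tag{1}$$
*where, with $g\sim N(0,\mathrm{Id}_r)$ independent of $\lambda$,*
$$\mathcal F(t,Q)=-\frac t4\|Q\|^2+\mathbb E\log\int e^{\sqrt t\,g^{\mathsf T}Q^{1/2}x+t\,x^{\mathsf T}Q\lambda-\frac t2x^{\mathsf T}Qx}\,\mu(dx).$$
*If $r=1$ and $\mathcal F(t,\cdot)$ has a unique maximizer on $[0,\infty)$, then $\mathcal I$ is differentiable at $t>0$* [LM, Proposition 17].

It does not matter in (1) whether the diagonal of $Y_t$ is observed, since it carries at most $\frac t4\mathbb E\|\lambda\|^4$ nats. As for any Gaussian channel, $\mathcal I_n$ is nondecreasing and concave [GSV]. Hence $\mathcal I$ is concave, and is differentiable outside a countable set.

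The main result of Montanari and Wu is the following. Statements and numbering refer to the arXiv version of [MW].

**Theorem MW** ([MW, Theorems 4.3–4.5]). *Suppose in addition that $\lambda$ and $\theta$ have fixed sub-Gaussian laws and that $\mathbb E\theta^{\otimes3}=0$. Let $n\to\infty$ and $d/n\to\infty$.*

1. *The quantities $\frac1nI(\Lambda;A)$ and $\mathcal I_n(q^2)$ converge to the same limit.*
2. *For all but countably many $q$,*
$$\lim_{s\downarrow0}\limsup\operatorname{mmse}(A,Y_s)\le\lim\operatorname{mmse}(Y_{q^2})\le\liminf\operatorname{mmse}(A).$$
3. *We have $\lim\operatorname{mmse}(A)=\lim\operatorname{mmse}(Y_{q^2})$ in each of these cases:*
   - *(a) $d/(n^3\log^6n)\to\infty$;*
   - *(b) $d(\log d)^{8/5}/n^{6/5}\to0$, $\lambda$ is bounded, and $q$ is outside a countable set;*
   - *(c) $r=1$, and the global optimizer of the replica potential on $(0,\infty)$ is its first stationary point.*

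Their proof takes (1) as known, is written for $r=1$, and occupies Appendices D–F of [MW].

For part 1, they replace the prior of $\Theta$ by a Gaussian through a fourth-order expansion, and then integrate $\Theta$ out. They couple Wishart and GOE matrices using the semicircle law and the convergence of extreme eigenvalues. A further interpolation handles unbounded $\lambda$.

Part 3 has three separate proofs. Case (a) uses the Wishart–GOE total variation theorem [BDER], case (b) uses overlap concentration, and case (c) uses approximate message passing.

I know of no other proof of Theorem MW. For Gaussian $\Theta$ and $d\gg n^3$, a related total variation comparison appears in [BH, Theorem 7.1].

### 1.3 What is new

We prove a finite-size comparison that holds for every rank and every prior on $\Lambda$. The rows of $\Lambda$ need not be independent.

**Theorem 1.** *Suppose $\kappa:=\mathbb E\|U\|^6\,\mathbb E\|\theta\|^6<\infty$, and put $\varepsilon=\sqrt{n/d}$.*

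*(i) We have $\big|\frac1nI(\Lambda;A)-\mathcal I_n(q^2)\big|\le C\kappa\varepsilon$.*

*(ii) Let $h=q^2\ell/d$ with $\ell\in\{1,\dots,d\}$. Both $M=\operatorname{mmse}(A)$ and $M=\operatorname{mmse}(Y_{q^2})$ satisfy*
$$\frac{\mathcal I_n(q^2+h)-\mathcal I_n(q^2)-C\kappa\varepsilon}{h}\le\frac M4\le\frac{\mathcal I_n(q^2)-\mathcal I_n(q^2-h)+C\kappa\varepsilon}{h}.$$

*(iii) We have $q^2\,\big|\operatorname{mmse}(A)-\operatorname{mmse}(Y_{q^2})\big|\le C\kappa\,(n^3/d)^{1/6}$.*

The proof of Theorem 1 uses only textbook properties of entropy [CT]. The Wigner limit is needed only afterwards, to pass to the limit.

**Theorem 2.** *Let the rows of $\Lambda$ be i.i.d. copies of $\lambda$. Suppose $\lambda$ and $\theta$ have fixed laws with finite sixth moments. Let $n\to\infty$ and $d/n\to\infty$.*

*(i) For every $q>0$, both $\frac1nI(\Lambda;A)$ and $\mathcal I_n(q^2)$ converge to $\mathcal I(q^2)$.*

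*(ii) If $\mathcal I$ is differentiable at $q^2$, then both $\operatorname{mmse}(A)$ and $\operatorname{mmse}(Y_{q^2})$ converge to $4\mathcal I'(q^2)$. This covers all but countably many $q$.*

*(iii) If $d/n^3\to\infty$, then $\operatorname{mmse}(A)-\operatorname{mmse}(Y_{q^2})\to0$ for every $q>0$.*

Theorem 2 contains Theorem MW, as we check in Section 5. Part (ii) also settles the intermediate range of $d$ left open in [MW, Section 1].

### 1.4 The idea and its sources

Montanari and Wu point out an obstacle. Differentiating in the signal strength gives the error for $\Lambda\Theta^{\mathsf T}$, not for $\Lambda\Lambda^{\mathsf T}$. They therefore add a side channel, which can only add information and so gives a one-sided bound.

We vary the *number of columns* instead. Whatever data $R$ have been seen, one more column of $A$ adds about
$$\frac{q^2n}{4d}\operatorname{mmse}(R)$$
nats of information about $\Lambda$. So does one more of $d$ equal, conditionally independent slices of $Y_{q^2}$. Exchanging columns for slices one at a time therefore compares the mutual informations. Since columns can be removed as well as added, the same formula bounds $\operatorname{mmse}(A)$ from both sides.

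The ingredients have precedents.

- The exchange is Lindeberg's method, used for entrywise channel universality in [KM, DAM, KXZ]. A general Gaussian comparison theorem appears in [ZR]. Its error involves supremum norms over a compact parameter space, whereas ours is an average over the prior.
- Information increments were related to estimation error in [GSV]. This was done with the number of measurements as the variable in [RP], for linear models.
- Second-order expansions for weak signals in fixed dimension are in [PV].
- The lower bound on a centered mixture density and the $\chi^2$ computation below are standard devices; see for example [WY] and [IS].

What makes the argument short is that the remainder in our expansion is dimension-free and *linear in the prior*. It can therefore be applied to an arbitrary posterior and then averaged.

## 2. A lemma on Gaussian noise

Let $V$ be a square-integrable random vector in $\mathbb R^N$, and let $g$ be an independent standard Gaussian vector. Define
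$$D(V)=D_{\mathrm{KL}}\big(\operatorname{Law}(V+g)\,\big\|\,\operatorname{Law}(g)\big).$$
This is a convex function of the law of $V$, and it equals $\frac12\|v\|^2$ for a constant $v$. Hence $0\le D(V)\le\frac12\mathbb E\|V\|^2$.

If $(X,V)$ is independent of $g$, the chain rule for relative entropy gives
$$I(X;V+g)=\mathbb E\,D(V\mid X)-D(V),\tag{2}$$
where $D(V\mid X)$ is $D$ evaluated at the conditional law of $V$ given $X$. In particular,
$$I(V;V+g)=\tfrac12\mathbb E\|V\|^2-D(V).\tag{3}$$
The left side of (3) is unchanged by translating $V$, so
$$D(V)=D(V-\mathbb EV)+\tfrac12\|\mathbb EV\|^2.\tag{4}$$

**Lemma 3.** *If $V$ is centered with covariance $\Sigma$, then*
$$\Big|D(V)-\tfrac14\|\Sigma\|^2\Big|\le C\,\mathbb E\|V\|^6\qquad\text{and}\qquad D(V)\le C\,\mathbb E\|V\|^3 .$$
*The constant does not depend on $N$.*

*Proof.* Put $v=\mathbb E\|V\|^2=\operatorname{tr}\Sigma$. Then $\|\Sigma\|\le v$ and $v^3\le\mathbb E\|V\|^6$.

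*Lower bound.* Gaussians maximize entropy for a given covariance, so $I(V;V+g)\le\frac12\log\det(\mathrm{Id}+\Sigma)$. Apply $\log(1+x)\le x-x^2/2+x^3/3$ to the eigenvalues of $\Sigma$. By (3),
$$D(V)\ge\tfrac14\|\Sigma\|^2-\tfrac16\operatorname{tr}\Sigma^3\ge\tfrac14\|\Sigma\|^2-\tfrac16\mathbb E\|V\|^6.$$

*Upper bound when $\|V\|\le2$.* The density of $V+g$ relative to that of $g$ is
$$L(z)=\mathbb E\,e^{\langle V,z\rangle-\|V\|^2/2}\ge e^{-v/2},$$
by Jensen's inequality and $\mathbb EV=0$. On $[e^{-v/2},\infty)$ the second derivative of $x\log x$ is at most $e^{v/2}$. Taylor's formula at $x=1$, together with $\mathbb EL(g)=1$, gives
$$D(V)=\mathbb E[L(g)\log L(g)]\le\tfrac12e^{v/2}\big(\mathbb EL(g)^2-1\big)=\tfrac12e^{v/2}\big(\mathbb Ee^{\xi}-1\big).$$
Here $\xi=\langle V,V'\rangle$ with $V'$ an independent copy of $V$, and the last step is a Gaussian integral. Now
$$|\xi|\le4,\qquad\mathbb E\xi=0,\qquad\mathbb E\xi^2=\|\Sigma\|^2,\qquad\mathbb E|\xi|^3\le\mathbb E\|V\|^6.$$
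Since $v\le4$ and $v\|\Sigma\|^2\le v^3$, we obtain
$$D(V)\le\tfrac12(1+Cv)\Big(\tfrac12\|\Sigma\|^2+C\,\mathbb E\|V\|^6\Big)\le\tfrac14\|\Sigma\|^2+C\,\mathbb E\|V\|^6.\tag{5}$$

*Upper bounds in general.* Let $p\in\{3,6\}$ and $m=\mathbb E\|V\|^p$. If $m\ge\frac12$, then $D(V)\le v/2\le(1+m)/2\le2m$, which suffices. So assume $m<\frac12$. Then $v\le1$ and $\pi:=\mathbb P(\|V\|>1)\le m$.

Let $T$ have the law of $V$ conditioned on $\|V\|\le1$. Since $\mathbb EV=0$,
$$\|\mathbb ET\|=\frac{\big\|\mathbb E[V;\|V\|>1]\big\|}{1-\pi}\le2m.$$
We also have $\|T-\mathbb ET\|\le2$ and $\mathbb E\|T-\mathbb ET\|^6\le64\,\mathbb E\|T\|^6\le128m$. Moreover $0\preceq\operatorname{Cov}T\preceq\Sigma/(1-\pi)$, so $\|\operatorname{Cov}T\|^2\le\|\Sigma\|^2+Cm$. Using convexity, then (4), then (5),
$$\begin{aligned}D(V)&\le(1-\pi)D(T)+\tfrac12\mathbb E\big[\|V\|^2;\|V\|>1\big]\\&\le D(T-\mathbb ET)+Cm\le\tfrac14\|\Sigma\|^2+Cm.\end{aligned}$$
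For $p=6$ this completes the first claim. For $p=3$ it gives the second, because $\|\Sigma\|^2\le v^2\le m^{4/3}\le m$. ∎

## 3. The information in one weak observation

For $\delta>0$, define a *column* $a$ and a *slice* $y$ of size $\delta$ by
$$a=\delta^{1/4}\,U\theta+z\in\mathbb R^n,\qquad\qquad y=q\sqrt{\delta/2}\;S+G\in\mathbb R^{n\times n}.$$
Here $z$ and $G$ have i.i.d. $N(0,1)$ entries. Each column or slice uses fresh copies of $\theta,z,G$, independent of each other, of $\Lambda$, and of all other data.

**Lemma 4.** *Let $b$ be a column or a slice of size $\delta$, and let $R$ be any other data. Then*
$$I(\Lambda;b\mid R)=\frac{q^2\delta}4\operatorname{mmse}(R)\pm C\kappa\,\delta^{3/2}.$$

*Proof.* We first show that, for every law of $\Lambda$ with $\mathbb E\|U\|^6<\infty$,
$$I(\Lambda;b)=\frac{q^2\delta}4\,\mathbb E\|S-\mathbb ES\|^2\pm C\delta^{3/2}\,\mathbb E\|\theta\|^6\,\mathbb E\|U\|^6.\tag{6}$$

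For a column, let $V=\delta^{1/4}U\theta$. Given $\Lambda$, this vector is centered with covariance $q\sqrt\delta\,S$. Unconditionally, it is centered with covariance $q\sqrt\delta\,\mathbb ES$. Applying Lemma 3 to both terms of (2) gives
$$I(\Lambda;a)=\frac{q^2\delta}4\big(\mathbb E\|S\|^2-\|\mathbb ES\|^2\big)\pm C\,\mathbb E\|V\|^6.$$
This implies (6), since $\|U\theta\|\le\|U\|\,\|\theta\|$.

For a slice, let $V=q\sqrt{\delta/2}\,(S-\mathbb ES)$, viewed as a vector in $\mathbb R^{n^2}$. By (2) and the second bound of Lemma 3,
$$I(\Lambda;y)=\tfrac12\mathbb E\|V\|^2-D(V)=\frac{q^2\delta}4\,\mathbb E\|S-\mathbb ES\|^2\pm C\,\mathbb E\|V\|^3.$$
This implies (6), since $\|S\|\le\|U\|^2$ and $q^3\le(\mathbb E\|\theta\|^2)^3\le\mathbb E\|\theta\|^6$.

Now apply (6) to the conditional law of $\Lambda$ given $R$, and average over $R$. The conditional variance of $S$ averages to $\operatorname{mmse}(R)$, and $\mathbb E[\|U\|^6\mid R]$ averages to $\mathbb E\|U\|^6$. ∎

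## 4. Proofs of the theorems

### Proof of Theorem 1

Take columns $a_1,a_2,\dots$ and slices $y_1,y_2,\dots$, all of size $\delta=n/d$. Write
$$A_k=(a_1,\dots,a_k),\qquad B_k=(y_1,\dots,y_k).$$
Since $\delta^{1/4}U=(nd)^{-1/4}\Lambda$, we may take $A=A_d$.

Since $S$ is symmetric, the likelihood of $B_k$ depends on the data only through
$$\frac1{\sqrt{2nk}}\sum_{j\le k}\big(y_j+y_j^{\mathsf T}\big)=q\sqrt{k/d}\;S+\text{(a GOE matrix)}.$$
Thus $B_k$ gives the same mutual information and the same mmse as $Y_{q^2k/d}$. This is also true for $k=0$.

Let $\eta=C\kappa\delta^{3/2}$ be the error in Lemma 4, so that
$$d\eta=C\kappa\,n\varepsilon=C\kappa\,(n^3/d)^{1/2}.$$
All mutual informations below are finite, by Lemma 4 and the chain rule.

**(i) Exchange columns for slices.** Let $R$ be empty, or one further slice of any size. For $0\le j\le k$, consider the hybrid data
$$H_j=(R,a_1,\dots,a_j,y_{j+1},\dots,y_k).$$
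Let $R_j$ be the part common to $H_{j-1}$ and $H_j$. By the chain rule,
$$I(\Lambda;H_j)-I(\Lambda;H_{j-1})=I(\Lambda;a_j\mid R_j)-I(\Lambda;y_j\mid R_j).$$
By Lemma 4, both terms on the right are within $\eta$ of $\frac{q^2\delta}4\operatorname{mmse}(R_j)$. Summing over $j$ gives
$$\big|I(\Lambda;R,A_k)-I(\Lambda;R,B_k)\big|\le2k\eta.\tag{7}$$
With $R$ empty, this yields
$$\tfrac1nI(\Lambda;A_k)=\mathcal I_n(q^2k/d)\pm C\kappa\varepsilon\qquad(0\le k\le2d).\tag{8}$$
The case $k=d$ is (i).

**(ii) Add or remove columns.** By the chain rule and Lemma 4,
$$I(\Lambda;A_{k+1})-I(\Lambda;A_k)=\frac{q^2n}{4d}\operatorname{mmse}(A_k)\pm\eta.$$
The quantity $\operatorname{mmse}(A_k)$ is nonincreasing in $k$. Summing over $d\le k<d+\ell$, and separately over $d-\ell\le k<d$, gives
$$I(\Lambda;A_{d+\ell})-I(\Lambda;A_d)-\ell\eta\;\le\;\frac{nh}4\operatorname{mmse}(A_d)\;\le\;I(\Lambda;A_d)-I(\Lambda;A_{d-\ell})+\ell\eta.$$
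Divide by $nh$ and use (8). This proves (ii) for $A$. The same argument with $B_k$ in place of $A_k$ proves it for $Y_{q^2}$.

**(iii) Add one larger slice.** Let $y^*$ be a slice of size $\tau=(n^3/d)^{1/3}$. Use (7) with $k=d$, once with $R=y^*$ and once with $R$ empty. By the chain rule,
$$\big|I(\Lambda;y^*\mid A_d)-I(\Lambda;y^*\mid B_d)\big|\le4d\eta\le C\kappa\tau^{3/2}.$$
Applying Lemma 4 to both terms gives
$$\frac{q^2\tau}4\,\big|\operatorname{mmse}(A_d)-\operatorname{mmse}(B_d)\big|\le C\kappa\tau^{3/2},$$
which is (iii). ∎

### Proof of Theorem 2

By Jensen's inequality, $\mathbb E\|U\|^6\le\mathbb E\|\lambda\|^6$, so $\kappa$ stays bounded. Parts (i) and (iii) follow at once from Theorem 1 and (1).

For (ii), fix $h\in(0,q^2)$. Take $\ell=\lceil hd/q^2\rceil$, so that $h_n:=q^2\ell/d\to h$. The functions $\mathcal I_n$ are monotone and their limit is continuous on $(0,\infty)$. Hence $\mathcal I_n(t_n)\to\mathcal I(t)$ whenever $t_n\to t>0$. For either choice of $M$, Theorem 1(ii) gives
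$$\frac{\mathcal I(q^2+h)-\mathcal I(q^2)}h\le\liminf\frac M4\le\limsup\frac M4\le\frac{\mathcal I(q^2)-\mathcal I(q^2-h)}h.$$
Let $h\downarrow0$. ∎

## 5. Theorem MW as a special case

Sub-Gaussian laws have finite sixth moments, so Theorem 2 applies under the hypotheses of Theorem MW.

**Part 1** is Theorem 2(i).

**Parts 2 and 3(b)** follow from Theorem 2(ii), together with the trivial bound $\operatorname{mmse}(A,Y_s)\le\operatorname{mmse}(A)$.

**Part 3(a)** follows from Theorem 2(ii) outside a countable set of $q$, which is the range treated by the proof in [MW]. Their statement does not list this exception, and Theorem 2(iii) covers the remaining values too. For every $q$ the two errors differ by $o(1)$, so the stated equality holds whenever its right side is defined.

**Part 3(c)** needs a remark on conventions. The potential $\Psi$ of [MW] plays the role of $-\mathcal F(q^2,\cdot)$, up to an additive constant and a rescaling of the variable. It is unbounded above, so the printed words "global maximum" must be read as the optimizer in (1).

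The hypothesis is then that $\mathcal F(q^2,\cdot)$ has a single maximizer $Q_*$ on $(0,\infty)$ and no stationary point in $(0,Q_*)$. By continuity, $\mathcal F(q^2,0)\le\mathcal F(q^2,Q_*)$, and Rolle's theorem excludes equality. So $Q_*$ is the unique maximizer on $[0,\infty)$, and $\mathcal I$ is differentiable at $q^2$. Theorem 2(ii) applies.
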